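\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,indentfirst}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\mt}[1]{\mathsf{#1}}
\newcommand{\meas}{\mathscr{L}^3}
\newcommand{\dx}{\,\mathrm{d}\vc x}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\bgamma}{\boldsymbol\gamma}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\bell}{\boldsymbol\ell}

\begin{document}

\title{A short proof of the Hadamard jump condition\\ for moving masks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Della Porta's Hadamard jump condition, according to which a martensitic deformation gradient uncovered by a moving mask equals $\mt 1+\vc a\otimes\vc n$ almost everywhere. We reverse the sign of the displacement gradient on alternate layers swept by the interface. This leaves the $2\times2$ minors unchanged and produces gradients converging weakly to zero. No regularity of the interfaces is needed. The converse, which recovers the interfaces from the deformation, is deduced from the intermediate value theorem, without the coarea formula. One clause of the original converse, namely that the interfaces contain a Lipschitz graph through almost every point, turns out to be false. We give a counterexample, and prove the clause for graphs which are differentiable at the point.
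\end{abstract}

\section{Introduction}

This work is concerned with the restrictions that the motion of an austenite-martensite interface places on the microstructure left behind it. In the alloy $\mathrm{Zn}_{45}\mathrm{Au}_{30}\mathrm{Cu}_{25}$ of \cite{Song}, martensite appears not to rearrange once it has formed. Della Porta \cite{DP} modelled this by a mask which is gradually withdrawn from a fixed deformation $\vc y$, and obtained a dynamic Hadamard jump condition \cite[Thm.~4.1]{DP}: if the interfaces are regular enough, then
\begin{equation}\label{intro}
\nabla\vc y(\vc x)=\mt 1+\vc a(\vc x)\otimes\vc n(\vc x)\qquad\text{a.e.}
\end{equation}
The same theorem has a converse part, in which the interfaces are recovered as level sets of the displacement. The rigidity results of \cite{DP} rest on \eqref{intro}, and the approximation has recently been applied to $\mathrm{Ti}_{76}\mathrm{Nb}_{22}\mathrm{Al}_{2}$ in \cite{BDI}.

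Across a single interface, jump conditions are known when the gradient takes two values \cite{BJ1}, is continuous up to the interface \cite{BK}, or has bounded variation \cite{DM}. They fail for general Lipschitz maps \cite{BJ1,IVV}, so that the motion of the mask has to be used. In \cite{DP} this is done point by point, by flattening the interface and computing tangential derivatives. The converse takes up most of the proof there. It relies on the coarea formula and the rectifiability of level sets \cite[Thm.~3.2.22]{Fed}, and on an implicit function theorem of Halkin \cite{Hal}. We know of no other proof.

Our argument for \eqref{intro} ignores the shape of the interfaces. Let $\vc z$ be the displacement. The restriction of $\nabla\vc z$ to the layer transformed between two instants, extended by zero, is again a gradient. We may therefore cut the body into $2^k$ layers of equal volume and multiply $\nabla\vc z$ by $+1$ and $-1$ alternately. The resulting gradients tend weakly to zero, but have the same $2\times2$ minors as $\nabla\vc z$. Hence these minors vanish. For the converse, we observe that the time at which a point transforms is a continuous function of the point, and deduce the geometry of its level sets from connectedness.

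The ingredients are classical. The alternating signs are Rademacher functions. The weak continuity of minors, of which we reprove the case needed, goes back to Morrey, Reshetnyak and Ball (see \cite{Ball}), and is a standard tool in the study of martensite \cite{BJ2}. In the converse we use the same interfaces as \cite{DP}, and our construction of a graph is a scalar counterpart of the topological argument of \cite{Hal}.

Our hypotheses are weaker than those of \cite{DP} in both directions, but two points about the original statement must be made. First, we assume that each interface has zero volume. This is part of the moving mask approximation, which is the standing assumption of \cite[Section~4]{DP}. It is not repeated in the theorem there, and it cannot be omitted. Second, the converse in \cite{DP} asserts that almost every point lies on a \emph{Lipschitz} graph, differentiable at that point and contained in an interface. This is false in general, whichever interfaces are chosen. We prove the assertion with the word ``Lipschitz'' removed, and we prove all the other conclusions as stated.

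The paper is organised as follows. Section~\ref{prelim} collects a few elementary facts, and Section~\ref{mask} describes the moving mask. In Section~\ref{main} we state and prove the theorem. Section~\ref{examples}, on which the proof does not depend, contains the two counterexamples.

\section{Preliminaries}\label{prelim}

\subsection{Lipschitz maps}

Throughout, $\Omega\subset\R^3$ is a bounded connected open set with Lipschitz boundary, $\meas$ is the Lebesgue measure, and $I_T:=[0,T]$. Maps in $W^{1,\infty}$ are identified with their continuous representatives. Such a map is differentiable a.e., and its gradient vanishes a.e.\ on each of its level sets (see \cite[Ch.~3]{EG}).

For $f,g\in W^{1,\infty}(\Omega)$ and $\bphi\in C_c^\infty(\Omega;\R^3)$ we have
\begin{equation}\label{parts}
\int_\Omega\bphi\cdot(\nabla f\times\nabla g)\dx=\int_\Omega f\,\nabla g\cdot(\nabla\times\bphi)\dx .
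\end{equation}
Indeed, for smooth functions $\nabla f\times\nabla g=\nabla\times(f\nabla g)$, and the general case follows by mollification.

\subsection{Graphs and level sets}

By a \emph{graph} we mean a rotated copy of a set $\{(\vc x',\psi(\vc x'))\colon\vc x'\in\omega\}$, where $\omega\subset\R^2$ is open and connected and $\psi\colon\omega\to\R$. We call it Lipschitz, or differentiable at one of its points, if $\psi$ has the corresponding property. We use the following well-known observation.

\begin{lemma}\label{extrema}
Let $O\subset\R^3$ be open and $\tau\colon O\to\R$. Then, for all but countably many $t$,
\[
\{\tau=t\}\subset\overline{\{\tau<t\}}\cap\overline{\{\tau>t\}}.
\]
\end{lemma}

\begin{proof}
If the inclusion fails at a point, that point is a local extremum of $\tau$. Thus $t$ is the minimum or the maximum of $\tau$ on a ball with rational centre and radius, and there are countably many such balls.
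\end{proof}

\section{The moving mask assumption}\label{mask}

We denote by $\Omega_M(t)$ and $\Omega_A(t)$ the regions occupied by martensite and austenite at time $t\in I_T$. They are disjoint open subsets of $\Omega$ satisfying
\begin{equation}\label{mono}
\Omega_M(s)\subset\Omega_M(t),\qquad\Omega_A(t)\subset\Omega_A(s),\qquad\text{for }s\le t,
\end{equation}
and the interface is $\Gamma(t):=\Omega\setminus(\Omega_M(t)\cup\Omega_A(t))$.

\begin{definition}\label{sweep}
Such a family of sets is a \emph{sweep} of $\Omega$ if
\begin{enumerate}[(S1)]
\item $\meas(\Gamma(t))=0$ for every $t\in I_T$;
\item almost every $\vc x\in\Omega$ belongs to $\Gamma(t)$ for some $t\in I_T$.
\end{enumerate}
A map $\vc z\in W^{1,\infty}(\Omega;\R^3)$ is \emph{compatible} with the family if for every $t\in I_T$ there exists $\vc Z(\cdot,t)\in W^{1,\infty}(\Omega;\R^3)$ with
\begin{equation}\label{Z}
\nabla\vc Z(\vc x,t)=
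\begin{cases}
\nabla\vc z(\vc x),&\text{a.e. in }\Omega_M(t),\\
\mt 0,&\text{a.e. in }\Omega_A(t).
\end{cases}
\end{equation}
\end{definition}

\begin{definition}\label{regular}
A point $\vc x\in\Omega$ is \emph{regular} if there are $t\in I_T$, a connected open neighbourhood $\mathcal U\subset\Omega$ of $\vc x$, and a graph $\mathcal G$ through $\vc x$, differentiable at $\vc x$, such that
\[
\mathcal G\cap\mathcal U\subset\Gamma(t)\cap\mathcal U\subset\overline{\Omega_M(t)}\cap\overline{\Omega_A(t)}.
\]
It is \emph{Lipschitz regular} if $\mathcal G$ can be chosen Lipschitz.
\end{definition}

In \cite[Def.~4.1]{DP}, $\Gamma(t)$ is called a \emph{family of moving interfaces} when \eqref{mono} holds and almost every point is Lipschitz regular. In particular, such a family satisfies (S2).

\section{The generalized Hadamard condition}\label{main}

We can now state the theorem.

\begin{theorem}\label{thm}
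Let $\vc z\in W^{1,\infty}(\Omega;\R^3)$.
\begin{enumerate}[\rm(i)]
\item If $\vc z$ is compatible with a sweep of $\Omega$, then there exist $\vc a\in L^\infty(\Omega;\R^3)$ and $\vc n\in L^\infty(\Omega;\mathbb S^2)$ such that
\begin{equation}\label{rankone}
\nabla\vc z(\vc x)=\vc a(\vc x)\otimes\vc n(\vc x),\qquad\text{a.e. }\vc x\in\Omega.
\end{equation}
\item Conversely, suppose that $\nabla\vc z\ne\mt 0$ a.e., and that $\vc z(\Omega)\subset\vc c(I_T)$ for a continuous injective curve $\vc c\colon I_T\to\R^3$. Then $\vc z$ is compatible with a sweep whose interfaces are $\Gamma(t)=\vc z^{-1}(\vc c(t))$. Almost every $\vc x\in\Omega$ is regular for this sweep, with a graph whose normal at $\vc x$ is $\vc n(\vc x)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{compare}
The first half of \cite[Thm.~4.1]{DP} is (i) under the additional hypothesis that almost every point is Lipschitz regular. The second half assumes in addition \eqref{rankone}, and that $\vc c$ is absolutely continuous and of finite length. It asserts the existence of a compatible sweep for which almost every point is Lipschitz regular. The graph obtained there from \cite{Hal} is differentiable at one point, and is inferred to be Lipschitz near that point. Proposition~\ref{ex2} shows that this step cannot be repaired. Remark~\ref{lip} gives a condition under which the graph is indeed Lipschitz.
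\end{remark}

The proof uses the fact that the volume of martensite cannot jump.

\begin{lemma}\label{volume}
For every sweep, the function $m(t):=\meas(\Omega_M(t))$ is continuous, with $m(0)=0$ and $m(T)=\meas(\Omega)$.
\end{lemma}

\begin{proof}
By (S2), for a.e.\ $\vc x$ we can choose $\tau(\vc x)\in I_T$ with $\vc x\in\Gamma(\tau(\vc x))$. By \eqref{mono}, $\tau<t$ on $\Omega_M(t)$ and $\tau>t$ on $\Omega_A(t)$. Hence, by (S1), both $\{\tau<t\}$ and $\{\tau\le t\}$ differ from $\Omega_M(t)$ by null sets, and
\[
m(t)=\meas(\{\tau<t\})=\meas(\{\tau\le t\}).
\]
The first expression is left-continuous and vanishes at $0$. The second is right-continuous and equals $\meas(\Omega)$ at $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
We begin with (i). By Lemma~\ref{volume}, for each $\lambda\in[0,1]$ we can fix a time $t_\lambda$ with $m(t_\lambda)=\lambda\meas(\Omega)$. Let $\chi_\lambda$ be the characteristic function of $\Omega_M(t_\lambda)$, and set
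\[
r_k:=\sum_{j=1}^{2^k}(-1)^j\bigl(\chi_{j/2^k}-\chi_{(j-1)/2^k}\bigr),\qquad k\ge1.
\]
Thus $r_k$ equals $-1$ and $1$ alternately on $2^k$ layers of equal volume, which fill $\Omega$ up to a null set. For $l>k$, the integral of $r_l$ over each of these layers is zero. The $r_k$ are therefore orthogonal in $L^2(\Omega)$, and $r_k\rightharpoonup0$ by Bessel's inequality.

By \eqref{Z} and (S1), $\chi_\lambda\nabla\vc z=\nabla\vc Z(\cdot,t_\lambda)$ a.e. Hence there is $\vc w^k\in W^{1,\infty}(\Omega;\R^3)$, with mean zero, such that
\[
\nabla\vc w^k=r_k\nabla\vc z .
\]
These gradients are uniformly bounded and tend weakly to zero in $L^2$, so $\vc w^k\to\vc 0$ strongly in $L^2$ by the theorems of Poincar\'e and Rellich. Since $r_k^2=1$ a.e., \eqref{parts} gives, for all $i,j$ and all $\bphi\in C_c^\infty(\Omega;\R^3)$,
\begin{align*}
\int_\Omega\bphi\cdot(\nabla z_i\times\nabla z_j)\dx
&=\int_\Omega\bphi\cdot(\nabla w^k_i\times\nabla w^k_j)\dx\\
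&=\int_\Omega w_i^k\,\nabla w_j^k\cdot(\nabla\times\bphi)\dx\ \longrightarrow\ 0 .
\end{align*}
The left-hand side does not depend on $k$, so the rows of $\nabla\vc z$ are parallel a.e. Let $\vc n$ be the first non-zero row divided by its length, or $\vc e_1$ where $\nabla\vc z=\mt 0$, and let $\vc a:=(\nabla\vc z)\vc n$. These fields are measurable and bounded, and satisfy \eqref{rankone}.

\medskip
We turn to (ii). Since $I_T$ is compact, $\vc c^{-1}$ is continuous, and so is $\tau:=\vc c^{-1}\circ\vc z$. Define
\[
\Omega_M(t):=\{\tau<t\},\qquad\Omega_A(t):=\{\tau>t\},\qquad\vc Z(\vc x,t):=\vc c\bigl(\min\{\tau(\vc x),t\}\bigr).
\]
The sets are open and satisfy \eqref{mono} and (S2). The interface $\Gamma(t)=\{\vc z=\vc c(t)\}$ is null, because $\nabla\vc z$ vanishes a.e.\ on it. We thus have a sweep.

The map $\vc Z(\cdot,t)$ equals $\vc z$ where $\tau\le t$, and $\vc c(t)$ where $\tau\ge t$. If $\vc x\in\Omega_M(t)$ and $\tilde{\vc x}\in\Omega_A(t)$ lie in a ball contained in $\Omega$, the segment joining them contains a point $\vc p\in\Gamma(t)$, and
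\[
|\vc Z(\vc x,t)-\vc Z(\tilde{\vc x},t)|=|\vc z(\vc x)-\vc z(\vc p)|\le\|\nabla\vc z\|_{L^\infty}|\vc x-\tilde{\vc x}|.
\]
The same bound is immediate for the other pairs of points in the ball. Hence $\vc Z(\cdot,t)\in W^{1,\infty}(\Omega;\R^3)$, and \eqref{Z} holds. In particular, (i) applies.

It remains to show that almost every point is regular. Countably many interfaces have zero total volume. So, by Lemma~\ref{extrema}, for a.e.\ $\vc x$ the time $t:=\tau(\vc x)$ satisfies
\[
\Gamma(t)\subset\overline{\Omega_M(t)}\cap\overline{\Omega_A(t)}.
\]
We may also suppose that $\vc z$ is differentiable at $\vc x$, with $\nabla\vc z(\vc x)=\vc a\otimes\vc n\ne\mt 0$. Choose coordinates $\boldsymbol\xi=(\boldsymbol\xi',\xi_3)$ in which $\vc x=\vc 0$ and $\vc n=\vc e_3$. Then
\begin{equation}\label{g}
g(\boldsymbol\xi):=|\vc a|^{-2}\,\vc a\cdot\bigl(\vc c(\tau(\boldsymbol\xi))-\vc c(t)\bigr)=\xi_3+o(|\boldsymbol\xi|).
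\end{equation}
For small $\delta>0$ we therefore have $\pm g>0$ on the convex sets
\[
K^\pm:=\{\boldsymbol\xi\colon|\boldsymbol\xi|<\delta,\ \pm\xi_3>|\boldsymbol\xi|/2\}.
\]
As $g$ is a function of $\tau$, the intervals $\tau(K^+)$ and $\tau(K^-)$ are disjoint and do not contain $t$. Both have $t$ in their closure, so they lie on opposite sides of $t$.

For $0<|\boldsymbol\xi'|<\delta/2$, the points $(\boldsymbol\xi',\pm|\boldsymbol\xi'|)$ belong to $K^\pm$. By the intermediate value theorem, the segment between them contains a point $(\boldsymbol\xi',\psi(\boldsymbol\xi'))$ of $\Gamma(t)$. Set $\psi(\vc 0):=0$. Since $|\psi(\boldsymbol\xi')|\le|\boldsymbol\xi'|$ and $g=0$ on $\Gamma(t)$, \eqref{g} yields $\psi(\boldsymbol\xi')=o(|\boldsymbol\xi'|)$. The graph of $\psi$ thus lies in $\Gamma(t)$ and is differentiable at $\vc x$, with normal $\vc n$.
\end{proof}

\begin{remark}\label{lip}
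Suppose, in the last step, that $\nabla\vc z$ has a representative which is continuous at $\vc x$. Then $g(\boldsymbol\xi)-\xi_3$ is $\frac12$-Lipschitz near $\vc x$. Two points of $\Gamma(t)$ close to $\vc x$ hence satisfy $|\xi_3-\tilde\xi_3|\le\frac12|\boldsymbol\xi-\tilde{\boldsymbol\xi}|$, and $\psi$ is Lipschitz for small $\delta$. The original converse therefore holds as stated when $\nabla\vc z$ is continuous almost everywhere.
\end{remark}

\begin{remark}
In (i) the interfaces need not have normals. Where they do, the usual blow-up identifies $\vc n$. Let $\vc x$ be a Lebesgue point of $\nabla\vc z$, and suppose that $(\Omega_M(t)-\vc x)/r$ converges locally in measure to $\{\boldsymbol\xi\cdot\bnu<0\}$ as $r\to0$, with $|\bnu|=1$. Along a subsequence, $(\vc Z(\vc x+r\boldsymbol\xi,t)-\vc Z(\vc x,t))/r$ converges locally uniformly to a Lipschitz map with gradient $\nabla\vc z(\vc x)$ in this half-space and $\mt 0$ outside it. By continuity of this map, $\nabla\vc z(\vc x)$ vanishes on $\bnu^\perp$, that is, $\nabla\vc z(\vc x)=\vc a\otimes\bnu$ for some $\vc a$.
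\end{remark}

As a consequence, the regularity hypothesis can be removed from the direct implication in \cite[Cor.~4.1]{DP}. The assumptions below are those of the moving mask approximation \cite[Def.~3.1]{DP}.

\begin{corollary}
Let $\vc y\in W^{1,\infty}(\Omega;\R^3)$ and $\mt Q\in SO(3)$. Let $\Omega_M(t),\Omega_A(t)\subset\Omega$ be disjoint open sets satisfying {\rm(S1)}, with $\Omega_A(t)$ monotone in $t$, such that a.e.\ point of $\Omega$ lies in $\overline{\Omega_M(t)}\cap\overline{\Omega_A(t)}$ for some $t$. Suppose that, for each $t$, the field equal to $\nabla\vc y$ in $\Omega_M(t)$ and to $\mt Q$ in $\Omega_A(t)$ is the gradient of a map in $W^{1,\infty}(\Omega;\R^3)$. Then $\nabla\vc y=\mt Q+\vc a\otimes\vc n$ a.e., for some $\vc a\in L^\infty(\Omega;\R^3)$ and $\vc n\in L^\infty(\Omega;\mathbb S^2)$.
\end{corollary}

\begin{proof}
Reversing time if necessary, we assume that $\Omega_A(t)$ is non-increasing. Replace $\Omega_M(t)$ by $\Omega\setminus\overline{\Omega_A(t)}$, which enlarges it by a null set. Then \eqref{mono} holds, and the new interface $\Omega\cap\partial\Omega_A(t)$ contains all points of $\Omega$ lying in the closures of both original phases. We obtain a sweep compatible with $\vc z(\vc x)=\vc y(\vc x)-\mt Q\vc x$, and apply Theorem~\ref{thm}(i).
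\end{proof}

\section{Two counterexamples}\label{examples}

In this section $\Omega=(0,1)^3$. We fix a Cantor set $C\subset[0,1]$ of positive length containing $0$ and $1$, and write $d(s):=\operatorname{dist}(s,C)$. The bounded components of $\R\setminus C$ are called gaps. The function $d$ has slope $1$ on the left half of each gap and $-1$ on the right half.

We first show that Lipschitz regularity is no substitute for (S1).

\begin{proposition}\label{ex1}
There is a family satisfying \eqref{mono}, for which almost every point is Lipschitz regular, and a compatible map $\vc z$ whose gradient has rank two on a set of positive measure.
\end{proposition}

\begin{proof}
Let $f(s):=\mathscr L^1(C\cap[0,s])$ and $\vc z(\vc x):=(f(x_1),f(x_2),0)$. Then $\nabla\vc z$ has rank two a.e.\ in $C\times C\times(0,1)$. It vanishes on the dense open set $O:=\{\vc x\in\Omega\colon\rho(\vc x)>0\}$, where $\rho(\vc x):=\min\{d(x_1),d(x_2)\}$. Put $\sigma:=\sin^2(1/\rho)$ on $O$ and, for $t\in[0,1]$,
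\[
\Omega_M(t):=\{\vc x\in O\colon\sigma(\vc x)<t\},\qquad\Omega_A(t):=\{\vc x\in O\colon\sigma(\vc x)>t\}.
\]
Then \eqref{mono} holds, and \eqref{Z} is satisfied by $\vc Z\equiv\vc 0$.

In every neighbourhood of a point of $\Omega\setminus O$, the function $\sigma$ takes all values in $[0,1]$. Together with Lemma~\ref{extrema}, this gives $\Gamma(t)\subset\overline{\Omega_M(t)}\cap\overline{\Omega_A(t)}$ for all $t$ outside a countable set. Each point of $\Omega\setminus O$ lies on a plane section $\{x_i=\text{const}\}$ of $\Omega$ contained in every $\Gamma(t)$, and is therefore Lipschitz regular. Near almost every point of $O$ we have $\rho=\pm x_i+\text{const}$ for $i=1$ or $2$. So the level sets of $\sigma$ are null, and the one through such a point contains a piece of a plane through it. Hence almost every point of $O$ is Lipschitz regular as well.
\end{proof}

Finally, we show that ``regular'' cannot be replaced by ``Lipschitz regular'' in Theorem~\ref{thm}(ii), even if one is free to choose the sweep.

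\begin{proposition}\label{ex2}
Let
\[
\vc z(\vc x):=u(\vc x)\vc e_1,\qquad u(\vc x):=x_1-d\bigl(x_2-2d(x_1)\bigr).
\]
Then $\nabla\vc z$ has rank one a.e., and $\vc z(\Omega)$ is contained in a segment. However, there is a set of positive measure none of whose points is Lipschitz regular for any sweep compatible with $\vc z$.
\end{proposition}

\begin{proof}
Define
\[
\bgamma_p(s):=\bigl(p+d(s),\ s+2d(p+d(s))\bigr),\qquad\Phi(p,s,r):=(\bgamma_p(s),r).
\]
The map $\Phi$ is a composition of two Lipschitz shears, hence a bi-Lipschitz bijection of $\R^3$, and $u(\Phi(p,s,r))=p$. This proves the first assertion.

Let $C^*$ be $C$ without $0$, $1$ and the endpoints of the gaps. It has positive length, and every one-sided neighbourhood of a point of $C^*$ contains a gap. Fix $\vc x=(p_0,s_0,r_0)\in C^*\times C^*\times(0,1)$, and note that $\Phi(\vc x)=\vc x$. Suppose that $\vc x$ is Lipschitz regular for a compatible sweep, with $t,\mathcal U,\mathcal G$ as in Definition~\ref{regular}.

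We claim that, near $\vc x$, $\mathcal G$ coincides with the level set $S:=\{u=p_0\}=\bgamma_{p_0}(\R)\times\R$. Take an open cube $P$ centred at $\vc x$, with edges parallel to the axes, such that $\Phi(P)\subset\mathcal U$. Let $W:=Z_1(\cdot,t)\circ\Phi$. By \eqref{Z}, $W-p$ is locally constant on $P\cap\Phi^{-1}(\Omega_M(t))$, and $W$ is locally constant on $P\cap\Phi^{-1}(\Omega_A(t))$. By (S1) these two open sets cover almost all of $P$, so $W$ depends on $p$ only. Their projections $J_M,J_A$ on the $p$-axis are then disjoint open sets, because $W'=1$ on $J_M$ and $W'=0$ on $J_A$. Now $u$ maps $\mathcal G\cap\Phi(P)$ into $\overline{J_M}\cap\overline{J_A}$, which contains no interval. Thus $u=p_0$ on a connected neighbourhood of $\vc x$ in $\mathcal G$. Since $S$ is homeomorphic to $\R^2$, the claim follows from invariance of domain.

As $\mathcal G$ is a graph, there is a unit vector $\bnu=(\bnu',\nu_3)$ such that no two distinct points of $\mathcal G$ differ by a multiple of $\bnu$. We have $\bnu'\neq\vc 0$, because $S$ is a union of vertical lines. Choose $\bell\in\R^2\setminus\{\vc 0\}$ orthogonal to $\bnu'$, and let $h:=\bell\cdot\bgamma_{p_0}$. If $h(s_1)=h(s_2)$ with $s_1,s_2$ close to $s_0$, then $\bgamma_{p_0}(s_2)-\bgamma_{p_0}(s_1)=\mu\bnu'$ with $\mu$ small. The points
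\[
(\bgamma_{p_0}(s_1),r_0),\qquad(\bgamma_{p_0}(s_2),r_0+\mu\nu_3)
\]
belong to $\mathcal G$ and differ by $\mu\bnu$, so that $\mu=0$ and $s_1=s_2$. Hence $h$ is injective near $s_0$ and, being continuous, monotone there.

On the other hand, every neighbourhood of $s_0$ contains a gap. As $s$ crosses this gap, $p_0+d(s)$ rises from $p_0$ and returns to it, passing through a whole gap in each direction. Therefore
\[
\bgamma_{p_0}'(s)=\bigl(d'(s),\ 1+2d'(p_0+d(s))\,d'(s)\bigr)
\]
takes each of the four values $(\pm1,3)$, $(\pm1,-1)$ on some interval in that neighbourhood. These are the vertices of a rectangle with the origin in its interior. So $h'$ takes both signs, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ball} J.~M. Ball. Convexity conditions and existence theorems in nonlinear elasticity. \emph{Arch. Rational Mech. Anal.}, 63:337--403, 1977.

\bibitem{BDI} J.~M. Ball, F.~Della Porta, and T.~Inamura. Complex martensitic microstructures in $\mathrm{Ti}_{76}\mathrm{Nb}_{22}\mathrm{Al}_{2}$. arXiv:2611.06383, 2026.

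\bibitem{BJ1} J.~M. Ball and R.~D. James. Fine phase mixtures as minimizers of energy. \emph{Arch. Rational Mech. Anal.}, 100:13--52, 1987.

\bibitem{BJ2} J.~M. Ball and R.~D. James. Proposed experimental tests of a theory of fine microstructure and the two-well problem. \emph{Phil. Trans. R. Soc. Lond. A}, 338:389--450, 1992.

\bibitem{BK} J.~M. Ball and K.~Koumatos. An investigation of non-planar austenite-martensite interfaces. arXiv:1310.2440, 2013.

\bibitem{DP} F.~Della Porta. Analysis of a moving mask approximation for martensitic transformations. arXiv:1811.08247, 2018. All numbering and comments above refer to this version.

\bibitem{DM} G.~Dolzmann and S.~M\"uller. Microstructures with finite surface energy: the two-well problem. \emph{Arch. Rational Mech. Anal.}, 132:101--141, 1995.

\bibitem{EG} L.~C. Evans and R.~F. Gariepy. \emph{Measure Theory and Fine Properties of Functions}. CRC Press, 1992.

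\bibitem{Fed} H.~Federer. \emph{Geometric Measure Theory}. Springer, 1969.

\bibitem{Hal} H.~Halkin. Implicit functions and optimization problems without continuous differentiability of the data. \emph{SIAM J. Control}, 12, 1974.

\bibitem{IVV} T.~Iwaniec, G.~C. Verchota, and A.~L. Vogel. The failure of rank-one connections. \emph{Arch. Ration. Mech. Anal.}, 163:125--169, 2002.

\bibitem{Song} Y.~Song, X.~Chen, V.~Dabade, T.~W. Shield, and R.~D. James. Enhanced reversibility and unusual microstructure of a phase-transforming material. \emph{Nature}, 502:85--88, 2013.

\end{thebibliography}

\end{document}
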